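\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\up}{{\mathbb R^{n+1}_+}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Po}{\mathcal P}
\newcommand{\Ca}{{\mathcal L_{2,n+2\alpha}}}
\newcommand{\HL}{{H^{\alpha,2}_L}}
\newcommand{\Hc}{\mathcal H_\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\Large\bf Spaces of Elliptic Solutions with Traces in\\
Square Campanato Spaces: a Complete Characterization
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B35;
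Secondary: 35J25, 42B37, 31B25.
\endgraf{\it Key words and phrases}. trace, square Campanato space, Carleson
condition, elliptic measure, reverse H\"older inequality, Hausdorff content.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=-\mathrm{div}A\nabla$ be any real uniformly elliptic operator with measurable
coefficients on $\up$, $n\ge1$, and let $\HL$ be the space of solutions of $Lu=0$ with
$$\sup_{x_0,r}r^{-(n+2\alpha)}\int_{B(x_0,r)}\int_0^r|\nabla u(x,t)|^2\,t\,dt\,dx<\infty.$$
Jiang, Xiao and Yang proved that, for $L=-\Delta$ and $\alpha\in(-1,1)$, this is the space
of Poisson integrals of the Campanato space $\Ca$. We find all pairs $(L,\alpha)$ for which
this identity holds, in the whole range $\alpha\in[-n/2,1]$ where $\Ca$ is nontrivial. For
$\alpha\le0$ the criterion is a capacitary reverse H\"older inequality for the elliptic
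measure, which reduces to $RH_2$ at $\alpha=-n/2$ and to $A_\infty$ at $\alpha=0$. For
$\alpha>0$ it is that $\alpha$ be strictly less than the optimal boundary H\"older exponent.
As an application, we classify the sets of admissible $\alpha\le0$. The identity at a single
$\alpha\le-1$ forces it at every $\alpha\le0$, while it can hold at $\alpha=0$ and fail at
every $\alpha<0$.
\end{abstract}

\section{Introduction}

A Carleson condition on the gradient of a harmonic function in $\up=\rn\times(0,\infty)$
measures the mean oscillation of its boundary values. Fefferman and Stein \cite{FS} found
this for BMO. Fabes, Johnson and Neri \cite{FJN} showed that the condition by itself produces
a boundary function and a Poisson representation, and they also treated H\"older traces.

We study this correspondence for $L=-\mathrm{div}A\nabla$, where $\nabla=\nabla_{x,t}$ and $A$
is a real, bounded, measurable, uniformly elliptic matrix on $\up$. It need not be symmetric or
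independent of $t$. A \emph{solution} is a continuous weak solution of $Lu=0$ in
$W^{1,2}_{\rm loc}(\up)$. Let $\HL$ be the space of solutions with
$$\|u\|_\HL:=\Big(\sup_{(x_0,r)\in\up}r^{-(n+2\alpha)}
\int_{B(x_0,r)}\int_0^r|\nabla u(x,t)|^2\,t\,dt\,dx\Big)^{1/2}<\infty,$$
and let $\Ca$ be the space of $f\in L^2_{\rm loc}(\rn)$ with
$$\|f\|_\Ca:=\Big(\sup_{(x_0,r)\in\up}r^{-(n+2\alpha)}
\int_{B(x_0,r)}|f-f_{B(x_0,r)}|^2\,dx\Big)^{1/2}<\infty,$$
where $f_E$ is the Lebesgue average of $f$ on $E$. This space contains nonconstant functions
exactly when $-n/2\le\alpha\le1$. For $0<\alpha\le1$ it is $\mathrm{Lip}\,\alpha$, by the
Campanato--Meyers theorem, and we use continuous representatives. Let $\omega^X$ be the
elliptic measure of $L$ with pole $X$, and put $\Po f(X):=\int_\rn f\,d\omega^X$. The identity
in question is
\begin{equation}\label{id}
\HL=\Po\Ca\quad\text{with equivalent norms.}
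\end{equation}
It means that each $f\in\Ca$ is $\omega^X$-integrable, that $\Po$ maps $\Ca$ onto $\HL$, and
that $\|\Po f\|_\HL\sim\|f\|_\Ca$.

For $L=-\Delta$, \eqref{id} was proved in \cite{FJN} when $\alpha\in[0,1)$, and by Jiang, Xiao
and Yang \cite[Theorem 1]{JXY} when $\alpha\in(-1,1)$. Song, Tian and Yan \cite{STY} obtained an
analogue with $\alpha\in(-n/2,0)$ for Schr\"odinger operators; see \cite{JL,LLW} for further
developments. Related results hold for constant coefficient systems \cite{MMMM,MMM} and for
$t$-independent block systems \cite{AE}, and Shen \cite{Shen} solved the Dirichlet problem with
Morrey data for constant coefficient systems in Lipschitz domains. In all these settings the
$L^2$ Dirichlet problem is solvable.

For a general $L$ it need not be, and the elliptic measure may even be singular \cite{CFK}.
Here three cases have been studied. The case $\alpha=-n/2$ is the $L^2$ theory, governed by
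the reverse H\"older class $RH_2$ \cite{Dah,DJK,Ken}. For $\alpha=0$, Dindo\v s, Kenig and
Pipher \cite{DKP} showed that the Carleson estimate for $\Po f$ is equivalent to the
$A_\infty$ condition; see also \cite{Zhao}. For $\alpha>0$, well-posedness holds for small
$\alpha$ \cite{CHMPZ}, and indeed below the boundary H\"older exponent \cite{BMP}; a converse
with almost the same exponent is given in \cite{CHMPZ}. We know of no criterion in the range
$-n/2<\alpha<0$, which contains the exponents added in \cite{JXY}.

The aim of this article is to decide \eqref{id} for every $L$ and every $\alpha$. Let $\omega$
be the elliptic measure with pole at infinity. Let $h$ be the positive solution that vanishes
continuously on $\rn$, which is unique up to a constant factor. The optimal boundary H\"older
exponent is
$$\beta_L:=\sup\big\{\beta:\ \text{for some }C,\ h(x,t)\le C(t/r)^\beta h(x,r)
\text{ whenever }x\in\rn,\ 0<t<r\big\}\in(0,1].$$
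For a dyadic cube $Q\subset\rn$, write $\ell(Q)$ for its side length and $\D(Q)$ for the family
of its dyadic subcubes. For $\lambda\in[0,n]$, the dyadic Hausdorff content and its Choquet
integral are
$$\Hc^\lambda(E):=\inf\Big\{\sum_j\ell(I_j)^\lambda:\ E\subset\bigcup_jI_j,\ I_j\text{ dyadic}\Big\},
\qquad\int_Qw\,d\Hc^\lambda:=\int_0^\infty\Hc^\lambda(\{x\in Q:w(x)>s\})\,ds.$$
We write $\omega\in RH_{2,\lambda}$ if $d\omega=k\,dx$ and there is $C$ such that every dyadic
cube $Q$ carries a Borel weight $w:Q\to(0,\infty]$ with
\begin{equation}\label{RH}
\int_Qw\,d\Hc^\lambda\le\ell(Q)^\lambda\qquad\text{and}\qquad
\frac1{|R|}\int_R\frac{k^2}{w}\,dx\le C\Big(\frac1{|R|}\int_Rk\,dx\Big)^2,
\quad\forall\,R\in\D(Q).
\end{equation}
These classes increase with $\lambda$, from $RH_{2,0}=RH_2$ to $RH_{2,n}=A_\infty$; see
Lemma \ref{lclass}.

\begin{thm}\label{t1}
For $n\ge1$ and $\alpha\in[-n/2,1]$, the following are equivalent.

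{\rm(i)} $\HL=\Po\Ca$ with equivalent norms.

{\rm(ii)} $\|\Po f\|_\HL\lesssim\|f\|_\Ca$ for all continuous, compactly supported $f\in\Ca$.

{\rm(iii)} Either $\alpha\le0$ and $\omega\in RH_{2,n+2\alpha}$, or $0<\alpha<\beta_L$.
\end{thm}

For the Laplacian, $k=1$ and $h=t$, so \eqref{id} holds exactly for $\alpha\in[-n/2,1)$. This
contains \cite[Theorem 1]{JXY}. If $A$ is symmetric and independent of $t$, then $k\in RH_2$ by
\cite{JK}, and the exact range is $[-n/2,\beta_L)$. After flattening the boundary, this covers
harmonic functions above any Lipschitz graph.

In general, the set of admissible exponents is $\E(L)\cup(0,\beta_L)$, where
$$\E(L):=\{\alpha\in[-n/2,0]:\ \eqref{id}\text{ holds}\}.$$
Our second theorem finds all the sets $\E(L)$. Write $L^T:=-\mathrm{div}A^T\nabla$.

\begin{thm}\label{t2}
Let $n\ge1$.

{\rm(i)} If $\E(L)$ contains some $\alpha<\beta_{L^T}-1$, in particular some $\alpha\le-1$, then
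$\omega\in RH_2$ and $\E(L)=[-n/2,0]$.

{\rm(ii)} The sets which occur as $\E(L)$ are precisely $\emptyset$, $[-n/2,0]$, and the
intervals $\mathcal I\subset[-n/2,0]$ with $0\in\mathcal I$ and $\inf\mathcal I>-1$, including
$\mathcal I=\{0\}$. Each occurs for a symmetric matrix $A$.
\end{thm}

Thus the number $-1$, which bounds the range in \cite{JXY}, is a true threshold for rough
coefficients. Moreover, $A_\infty$ does not imply \eqref{id} for any $\alpha<0$, and $\E(L)$ may
contain its left endpoint, so there is no self-improvement in $\alpha$. The table places
Theorem \ref{t1} among the known results.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
&$\alpha=-n/2$&$-n/2<\alpha<0$&$\alpha=0$&$0<\alpha\le1$\\\hline
$\Ca$ modulo constants&$L^2$&square Morrey&BMO&$\mathrm{Lip}\,\alpha$\\\hline
criterion for \eqref{id}&$RH_2$&$RH_{2,n+2\alpha}$&$A_\infty$&$\alpha<\beta_L$\\\hline
earlier work, general $L$&\cite{Dah,DJK}&---&\cite{DKP}&\cite{CHMPZ,BMP}\\\hline
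\end{tabular}
\end{center}
The main new content is the case $-n/2<\alpha<0$ together with Theorem \ref{t2}. The other
cases come out of the same proof. We use the maximum principle, so systems are not covered, and
we do not consider potentials.

Several of our tools have a history. Weights with bounded Choquet integral describe the predual
of a Morrey space (see Adams and Xiao \cite{AX}), and Tanaka \cite{Tan} used them to give
separate necessary and sufficient conditions for maximal inequalities on weighted Morrey spaces.
We produce the weight in \eqref{RH} by the Grothendieck--Maurey factorization method
\cite{Pis}. Lemmas \ref{lSN} and \ref{lNS} are local forms of the square function estimates of
\cite{DJK}, and we prove them in the form that we need.

Section 2 treats the elliptic measure and the classes $RH_{2,\lambda}$. Theorem \ref{t1} is
proved in Section 3 and Theorem \ref{t2} in Section 4.

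\medskip
{\it Notation}. Constants implicit in $\lesssim$ and $\sim$ may depend on $n$, $L$ and the fixed
exponents. The letters $Q,R,I,J$ denote half-open dyadic cubes unless we say otherwise, and
$\ep\in2^{\mathbb Z}$. The cube $Q$ has centre $x_Q$ and $j$-th ancestor $Q^{(j)}$, and $\N(Q)$
is the set of the $3^n$ dyadic cubes of side $\ell(Q)$ that tile $3Q$. We put
$X_Q:=(x_Q,\ell(Q))$ and
$$T(Q):=Q\times(0,\ell(Q)],\quad W(Q):=Q\times(\tfrac12\ell(Q),\ell(Q)],\quad
W^*(Q):=3Q\times(\tfrac14\ell(Q),4\ell(Q)).$$
Finally, $\av g_E:=\omega(E)^{-1}\int_Eg\,d\omega$ and
$\|g\|_{Q,\lambda}^2:=\sup_{I\in\D(Q)}\ell(I)^{-\lambda}\int_Ig^2\,dx$.

\section{Both $\omega$ and $RH_{2,\lambda}$}

\subsection{The elliptic measure $\omega$}

We freely use the maximum principle and the interior estimates of Caccioppoli, Moser and
Harnack. The next lemma collects the classical boundary theory. See \cite{CFMS,Ken}; see
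\cite{DFM} for nonsymmetric operators in unbounded domains, and \cite[Section 3]{BTZ} for the
pole at infinity.

\begin{lem}\label{lknown}
{\rm(i)} Each $\omega^X$ is a probability measure. If $f\in C_c(\rn)$, then $\Po f$ extends
continuously to $\rn$ with values $f$. If $f$ is also Lipschitz, then $\nabla\Po f$ is square
integrable on bounded sets. If $f$ is Borel and $\Po|f|$ is finite at one point, then $\Po f$ is
a solution and $\Po f(x,t)\to f(x)$ as $t\to0$ for $\omega$-a.e.\ $x$.

{\rm(ii)} Up to a constant factor, there is exactly one positive solution $G$ of $L^TG=0$ that
vanishes continuously on $\rn$. The measure $\omega$ is doubling, and with matching
normalizations
\begin{equation}\label{riesz}
\int_\rn\Psi\,d\omega=-\iint_\up A\nabla\Psi\cdot\nabla G,
\qquad\forall\,\Psi\in W^{1,2}(\up)\cap C_c(\overline\up),
\end{equation}
\begin{equation}\label{green}
G(X_Q)\sim\sup_{T(Q)}G\sim\ell(Q)^{1-n}\omega(Q),\qquad
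\iint_{T(Q)}|\nabla G|^2\lesssim\ell(Q)^{1-n}\omega(Q)^2.
\end{equation}

{\rm(iii)} One has $\beta_L>0$. If $j=0$ and $E\subset3Q$, or if $j\ge1$ and
$E\subset3Q^{(j)}\setminus3Q^{(j-1)}$, then the comparison principle gives
\begin{equation}\label{comp}
\omega^{X_Q}(E)\sim\frac{h(X_Q)}{h(X_{Q^{(j)}})}\,\frac{\omega(E)}{\omega(Q^{(j)})}.
\end{equation}
\end{lem}

By \eqref{comp} and Harnack's inequality, $\omega^X(Q)\gtrsim1$ on $\overline{W(Q)}$, and for
$0<\beta<\beta_L$,
\begin{equation}\label{kernel}
\Po|g|(X)\lesssim\sum_{j\ge0}2^{-j\beta}\av{|g|}_{3Q^{(j)}},\qquad\forall\,X\in W(Q).
\end{equation}
Since $G$ plays the role of $h$ for $L^T$, \eqref{green} gives
\begin{equation}\label{decay}
\frac{\omega(R)}{\omega(Q)}\lesssim\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{n-1+\beta},
\qquad\forall\,R\in\D(Q),\ \beta<\beta_{L^T}.
\end{equation}
In each generation some $R$ has $\omega(R)/\omega(Q)\ge|R|/|Q|$. Hence $\beta_{L^T}\le1$, and by
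symmetry $\beta_L\le1$.

\subsection{The classes $RH_{2,\lambda}$}

We need two standard facts. First, let
$m_Q(x):=\sup_{x\in R\in\D(Q)}|R|/\omega(R)$. Then the doubling measure $\omega$ is in
$A_\infty$ if and only if
\begin{equation}\label{FW}
\int_Qm_Q\,d\omega\lesssim|Q|\qquad\text{for all }Q.
\end{equation}
This is the Fujii--Wilson criterion \cite{Fuj,Wil} with the two measures interchanged, combined
with the symmetry of the $A_\infty$ relation \cite{CF}. Second, we use Carleson's lemma: if
$c_R,\rho_R\ge0$ and $\sum_{R\in\D(I)}c_R\mu(R)\le\mu(I)$ for all $I\in\D(Q)$, then
$\sum_{R\in\D(Q)}c_R\rho_R\mu(R)\le\int_Q\sup_R\rho_R\chi_R\,d\mu$. Taking $\mu=\omega$ and
$\rho_R=|R|/\omega(R)$, we see that for $\omega\in A_\infty$,
\begin{equation}\label{transfer}
\sum_{R\in\D(I)}c_R\,\omega(R)\le\omega(I)\ \ \forall\,I\in\D(Q)\quad\Longrightarrow\quad
\sum_{R\in\D(I)}c_R|R|\lesssim|I|\ \ \forall\,I\in\D(Q).
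\end{equation}

\begin{lem}\label{lclass}
Let $\lambda\in[0,n]$.

{\rm(i)} If $c_I\ge0$ for $I\in\D(Q)$, then
$\int_Q\sum_Ic_I\chi_I\,d\Hc^\lambda\le4\sum_Ic_I\ell(I)^\lambda$.

{\rm(ii)} The classes $RH_{2,\lambda}$ increase with $\lambda$. Moreover $RH_{2,0}=RH_2$ and
$RH_{2,n}=A_\infty$.

{\rm(iii)} If $\omega\in RH_{2,\lambda}$ and $\mathcal J\subset\D(Q)$ is a disjoint family, then
\begin{equation}\label{disj}
\sum_{J\in\mathcal J}|J|\av{|g|}_J^2\lesssim\ell(Q)^\lambda\|g\|_{Q,\lambda}^2.
\end{equation}
\end{lem}

\begin{proof}
(i) For finite sums the inequality holds with constant $1$, by induction on the number of
generations. Indeed, the term $c_Q\chi_Q$ contributes at most $c_Q\ell(Q)^\lambda$, and the
Choquet integral is subadditive on functions with disjoint supports. Split an infinite sum $w$
into finite sums $w_j$, $j\ge0$, carrying at most $4^{-j}$ of $\sum c_I\ell(I)^\lambda$, and use
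$\{w>s\}\subset\bigcup_j\{w_j>2^{-j-1}s\}$.

(ii) For $E\subset Q$ and $\lambda<\lambda'$ one has
$\Hc^{\lambda'}(E)\le\ell(Q)^{\lambda'-\lambda}\Hc^\lambda(E)$, which gives monotonicity. For
$\lambda=0$ the Choquet integral is $\sup_Qw$, so the best weight is $w=1$. For $\lambda=n$ it is
the Lebesgue integral. If $\omega\in A_\infty$, then by \eqref{FW} a constant multiple of
$w=km_Q$ satisfies \eqref{RH}. Conversely, \eqref{RH} and H\"older's inequality give
$$\omega(R)^3\le\Big(\int_R\sqrt{w/k}\,d\omega\Big)^2\int_R\frac kw\,d\omega
\lesssim\big\langle\sqrt{w/k}\big\rangle_R^2\,\frac{\omega(R)^4}{|R|}.$$
So $|R|/\omega(R)\lesssim\av{\sqrt{w/k}}_R^2$. The dyadic maximal theorem in $L^2(\omega)$ yields
$\int_Qm_Q\,d\omega\lesssim\int_Qw\,dx\le|Q|$, which is \eqref{FW}.

(iii) By the Cauchy--Schwarz inequality and \eqref{RH},
$|J|\av{|g|}_J^2\lesssim\int_Jg^2w\,dx$. Covering the level sets of $w$ by dyadic cubes gives
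$\int_Qg^2w\,dx\le\|g\|^2_{Q,\lambda}\int_Qw\,d\Hc^\lambda$.
\end{proof}

The next lemma shows that $k$ behaves like an $RH_2$ weight away from a family of cubes that is
small in dimension $\lambda$.

\begin{lem}\label{lcorona}
Let $\omega\in RH_{2,\lambda}$. For each $Q$ there is a disjoint family $\F=\F(Q)\subset\D(Q)$
with $\sum_{I\in\F}\ell(I)^\lambda\le\frac12\ell(Q)^\lambda$ such that the weight
$$\tilde k:=k\chi_{Q\setminus\bigcup\F}+\sum_{I\in\F}k_I\chi_I$$
satisfies $(\tilde k^2)_R\lesssim(\tilde k_R)^2$ for all $R\in\D(Q)$.
\end{lem}

\begin{proof}
Let $w$ be as in \eqref{RH}, and let $K:=2^{n+3}$. Cover $\{w>K\}$ by disjoint cubes
$I_j\in\D(Q)$ with $\sum\ell(I_j)^\lambda\le2K^{-1}\ell(Q)^\lambda$, and put $E:=\bigcup I_j$.
Let $\F$ consist of the maximal $I\in\D(Q)$ with $|I\cap E|>2^{-n-1}|I|$. Each $I_j$ lies in a
cube of $\F$, and for $I\in\F$,
$$2^{-n-1}<\sum_{I_j\subset I}\Big(\frac{\ell(I_j)}{\ell(I)}\Big)^n
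\le\sum_{I_j\subset I}\Big(\frac{\ell(I_j)}{\ell(I)}\Big)^\lambda.$$
This gives the packing bound. In particular $Q\notin\F$.

By maximality, $|I\cap E|\le|I|/2$ for $I\in\F$. Since $\omega\in A_\infty$, we get
$\omega(I)\lesssim\omega(I\setminus E)$, and so $k_I^2|I|\lesssim\int_{I\setminus E}k^2\,dx$. If
$R$ lies in a cube of $\F$, then $\tilde k$ is constant on $R$. Otherwise $\tilde k_R=k_R$ and
$$\int_R\tilde k^2\,dx\lesssim\int_{R\setminus E}k^2\,dx\le K\int_R\frac{k^2}w\,dx
\lesssim|R|k_R^2.\qedhere$$
\end{proof}

For $x\in Q$, define
$$M_Qg(x):=\sup_{x\in R\in\D(Q)}\av{|g|}_R,\qquad
\M_Qg(x):=\sup_{x\in R\in\D(Q)}\av{|g|}_{3R}.$$

\begin{lem}\label{lmax}
Let $\alpha\in[-n/2,0]$, $\lambda=n+2\alpha$ and $\omega\in RH_{2,\lambda}$. Suppose that
$\int_{3Q}g^2\,dx\le\ell(Q)^\lambda$, and that $\int_I|g-g_I|^2\,dx\le\ell(I)^\lambda$ for all
$I\subset3Q$ with $\ell(I)\le\ell(Q)$. Then
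$$\int_Q(\M_Qg)^2\,dx\lesssim\ell(Q)^\lambda,\qquad\text{and in particular}\qquad
\av{|g|}_{3Q}\lesssim\ell(Q)^\alpha.$$
\end{lem}

\begin{proof}
If $\av{|g|}_{3R}>s$, then $\av{|g|}_{R'}>s$ for some $R'\in\N(R)$, and $R\subset3R'$. Hence
$|\{\M_Qg>s\}|\le3^n\sum_{Q'\in\N(Q)}|\{M_{Q'}g>s\}|$. It is therefore enough to bound
$\int_{Q'}(M_{Q'}g)^2\,dx$ for $Q'\in\N(Q)$.

{\it Case 1: $\alpha=0$.} Here $k\in RH_q$ for some $q\in(1,2)$, so
$\av{|g|}_R\lesssim((|g|^{q'})_R)^{1/q'}$. The dyadic John--Nirenberg inequality gives
$\int_{Q'}|g|^{2q'}dx\lesssim|Q'|$. The maximal theorem in $L^2(dx)$ and H\"older's inequality
finish this case.

{\it Case 2: $\alpha<0$.} Telescoping gives $|g_I|\lesssim\ell(I)^\alpha$, and hence
$\|g\|_{Q',\lambda}\lesssim1$. Let $M_I^\ep$ be $M_I$ with the supremum restricted to
$\ell(R)\ge\ep$, and put
$$B:=\sup_{I\in\D(Q')}\ell(I)^{-\lambda}\int_I(M^\ep_Ig)^2\,dx.$$
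Then $B<\infty$. Fix $I\in\D(Q')$, let $\F=\F(I)$ and $\tilde k$ be given by Lemma \ref{lcorona},
and set
$$\tilde g:=|g|\chi_{I\setminus\bigcup\F}+\sum_{J\in\F}\av{|g|}_J\chi_J.$$
By \eqref{disj}, $\int_I\tilde g^2\,dx\lesssim\ell(I)^\lambda$. By the dyadic Gehring lemma,
$\tilde k$ satisfies a reverse H\"older inequality on $\D(I)$ with an exponent $q>2$, with $q$
and the constant independent of $I$. If $R\in\D(I)$ is not contained in a cube of $\F$, then
$$\av{|g|}_R=(\tilde g\tilde k)_R/\tilde k_R\lesssim\big((\tilde g^{q'})_R\big)^{1/q'}.$$
Since $q'<2$, the supremum over these $R$ has $L^2(I,dx)$ norm $\lesssim\|\tilde g\|_{L^2(I)}$.
Therefore
$$\int_I(M_I^\ep g)^2\,dx\le C\ell(I)^\lambda+\sum_{J\in\F}\int_J(M^\ep_Jg)^2\,dx
\le\Big(C+\frac B2\Big)\ell(I)^\lambda.$$
Thus $B\le2C$, and we let $\ep\to0$.
\end{proof}

\section{Both $\Ca$ and $\HL$}

\subsection{The solution spaces $\HL$}

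For a solution $u$ and $r\in2^{\mathbb Z}$, put
$$a_R=a_R(u):=\Big(\ell(R)^{1-n}\iint_{W^*(R)}|\nabla u|^2\Big)^{1/2},\qquad
S_ru:=\Big(\sum_{\ell(R)\le r}a_R^2\chi_R\Big)^{1/2}.$$
The regions $W^*(R)$ have bounded overlap. Together with the estimates of Moser and Poincar\'e,
this gives
\begin{equation}\label{discrete}
\|u\|_\HL^2\sim\sup_Q\ell(Q)^{-(n+2\alpha)}\sum_{R\in\D(Q)}a_R^2|R|,\qquad
\mathop{\rm osc}_{\overline{W(R)}}u\lesssim a_R\lesssim\ell(R)^\alpha\|u\|_\HL.
\end{equation}

\begin{lem}\label{lSN}
Let $u$ be a positive solution.

{\rm(i)} For all $s>0$ and all $Q$, one has
$\displaystyle\iint_{T(Q)}\frac{s|\nabla u|^2}{(s+u)^3}\,G\lesssim\omega(Q)$.

{\rm(ii)} If $\omega\in A_\infty$ and $N_Qu(x):=\sup_{x\in R\in\D(Q)}u(X_R)$, then
$\displaystyle\sum_{R\in\D(Q)}a_R^2|R|\lesssim\int_Q(N_Qu)^2\,dx$.
\end{lem}

\begin{proof}
(i) Let $\Phi(y):=s/(s+y)$ and $\ep<\ell(Q)$. Take a Lipschitz function $0\le\psi\le1$ that
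equals $1$ on $Q\times[\ep,\ell(Q)]$, is supported in $2Q\times[\ep/2,2\ell(Q)]$, and satisfies
$|\nabla\psi|\lesssim\ell(Q)^{-1}+\ep^{-1}\chi_{\{t\le\ep\}}$. Test the equation for $u$ with
$\Phi'(u)\psi G$, and the equation for $G$ with $\Phi(u)\psi$. This gives
$$\iint\Phi''(u)\,(A\nabla u\cdot\nabla u)\,\psi G
=\iint\Phi(u)A\nabla\psi\cdot\nabla G-\iint G\,A\nabla(\Phi(u))\cdot\nabla\psi.$$
We have $0<\Phi(u)\le1$ and $|\nabla(\Phi(u))|\le|\nabla u|/u$. By \eqref{green} and the
inequalities of Caccioppoli and Harnack,
$\iint_{W(R)}(|\nabla G|+G|\nabla u|/u)\lesssim\ell(R)\omega(R)$. So the right side is at most a
constant times
$$\sum_{R\subset3Q^{(1)},\ \ell(R)\le2\ell(Q)}\frac{\ell(R)}{\ell(Q)}\,\omega(R)
+\sum_{R\subset3Q,\ \ell(R)=\ep}\omega(R)\lesssim\omega(Q).$$
Now let $\ep\to0$.

(ii) If $u(X_R)\le s$, then $u\lesssim s$ on $W^*(R)$. Applying (i) to the cubes of
$\N(I^{(2)})$ and using \eqref{green}, we get
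$$\sum_{R\in\D(I),\ u(X_R)\le s}a_R^2\,\omega(R)\lesssim s^2\omega(I)\qquad\text{for all }I.$$
By \eqref{transfer}, the same holds with Lebesgue measure in place of $\omega$. The cubes
$R\in\D(Q)$ with $2^{j-1}<u(X_R)\le2^j$ lie in the maximal dyadic cubes of
$\{N_Qu>2^{j-1}\}$. So they contribute $\lesssim4^j|\{N_Qu>2^{j-1}\}|$, and we sum over
$j\in\mathbb Z$.
\end{proof}

The next lemma replaces the vertical translations used for the Laplacian.

\begin{lem}\label{lNS}
For every solution $u$, every $Q$ and every $\ep\le\ell(Q)$,
$$\big\langle|u(\cdot,\ep)-u(X_Q)|\big\rangle_Q\lesssim\sigma_Q:=\av{S_{\ell(Q)}u}_{3Q}.$$
\end{lem}

\begin{proof}
The constants below depend only on $n$ and ellipticity, so we may assume $\ell(Q)=1$ and
$u(X_Q)=0$. Fix a smooth $0\le\zeta\le1$, compactly supported in $2Q\times(-1,1)$, with
$\zeta=1$ on $Q\times\{0\}$ and $|\nabla\zeta|\lesssim1$. Let $\eta=\eta(t)$ vanish for
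$t\le\ep/2$, equal $1$ for $t\ge\ep$, and be linear in between. Put
$$\tilde u(x,t):=u\big(x,\tfrac\ep2+|t-\tfrac\ep2|\big).$$
Then $\tilde u(\cdot,0)=u(\cdot,\ep)$, and $\tilde u=u$ on the support of $\eta$.

Let $\varphi\in C_c^\infty(\rn)$ with $|\varphi|\le1$, and let $v:=\Po\varphi$. Apply
\eqref{riesz} to $\tilde uv\zeta$. Test the equation for $v$ with $\tilde u\zeta G$, and the
equation for $u$ with $\eta v\zeta G$. The result is
\begin{align*}
\int_\rn u(\cdot,\ep)\varphi\zeta\,d\omega
&=\iint G\,A\nabla v\cdot\nabla(\tilde u\zeta)+\iint G\,A\nabla u\cdot\nabla(\eta v\zeta)\\
&\quad-\iint(1-\eta)v\zeta\,A\nabla\tilde u\cdot\nabla G
-\iint\tilde uv\,A\nabla\zeta\cdot\nabla G.
\end{align*}
In the rest of the proof, $R$ runs over the cubes in $3Q$ with $\ep\le\ell(R)\le1$. Let
$U_R:=W(R)$ if $\ell(R)>\ep$, and $U_R:=T(R)$ if $\ell(R)=\ep$. These sets tile
$3Q\times(0,1]$, and $\iint_{U_R}|\nabla\tilde u|^2\lesssim\ell(R)^{n-1}a_R^2$. Put
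$$b_R^2:=\frac1{\omega(R)}\iint_{U_R}G|\nabla v|^2,\qquad d_R:=\sup_{U_R}|\tilde u|.$$
Lemma \ref{lSN}(i), applied to $v+2$ with $s=1$, gives
$\sum_{R\in\D(I)}b_R^2\omega(R)\le C_0\omega(I)$ for all $I$. In particular $b_R\lesssim1$. Using
$|v|\le1$, \eqref{green} and the Cauchy--Schwarz inequality on each $U_R$, we obtain
$$\Big|\int_\rn u(\cdot,\ep)\varphi\zeta\,d\omega\Big|\lesssim\sum_Ra_Rb_R\,\omega(R)
+\sum_{\ell(R)=\ep}a_R\,\omega(R)+\sum_R\ell(R)(a_R+d_R)\,\omega(R).$$

We claim that each sum is $\lesssim\int_{3Q}S_1u\,d\omega\sim\sigma_Q\omega(Q)$. This is clear
for the second sum. For the third, follow the ancestors of $R$ and use \eqref{discrete} and
$a_Q\lesssim\sigma_Q$ to get
$$a_R+d_R\lesssim\sigma_Q+\log_2(2/\ell(R))\inf_RS_1u.$$
The factor $\ell(R)$ then makes the sum over generations converge. For the first sum we use the
tent space argument of \cite{CMS}. The sets
$E_R:=\{x\in R:\sum_{R'\subset R}b_{R'}^2\chi_{R'}(x)\le2C_0\}$ satisfy
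$\omega(E_R)\ge\omega(R)/2$ and $\sum_Rb_R^2\chi_{E_R}\le2C_0$. Hence
$$\sum_Ra_Rb_R\,\omega(R)\le2\int\sum_Ra_Rb_R\chi_{E_R}\,d\omega
\lesssim\int_{3Q}S_1u\,d\omega.$$
Taking the supremum over $\varphi$ completes the proof.
\end{proof}

\begin{lem}\label{luniq}
Let $\alpha<\beta_L$, and let $U$ be a solution with $|U(x,t)|\lesssim t^\alpha$. Put
$g_\ep:=\sum_{\ell(R)=\ep}(\sup_{W(R)}|U|)\chi_R$. Then $|U(x,t)|\lesssim\Po g_\ep(x,t)$ for all
$t>\ep$, uniformly in $\ep$.
\end{lem}

\begin{proof}
Let $(x,t)\in W(Q)$ and $I:=Q^{(j)}$ with $j\ge1$. Consider the box $3I\times(\ep,\ell(I))$. On
its bottom, $|U|\lesssim\Po g_\ep$. On its top and its sides,
$\omega^X(\rn\setminus3I)\gtrsim1$. Choose $\beta$ with $\max\{\alpha,0\}<\beta<\beta_L$. The
maximum principle and \eqref{comp} give
$$|U(x,t)|\lesssim\Po g_\ep(x,t)+\big(\ep^\alpha+2^{j\alpha}\ell(Q)^\alpha\big)2^{-j\beta}.$$
Let $j\to\infty$.
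\end{proof}

\subsection{The trace theorem}

We now prove Theorem \ref{t1}. The implication (i)$\Rightarrow$(ii) is trivial. Throughout,
$\lambda:=n+2\alpha$.

\begin{proof}[Proof of Theorem \ref{t1}, {\rm(iii)}$\Rightarrow${\rm(i)}]
Fix $\beta$ with $\max\{\alpha,0\}<\beta<\beta_L$.

{\it Case 1: $0<\alpha<\beta_L$.} If $\|f\|_\Ca\le1$, then \eqref{kernel} gives
$|\Po f(x,t)-f(x)|\lesssim t^\alpha$. By Caccioppoli's inequality,
$a_R(\Po f)\lesssim\ell(R)^\alpha$, and so $\|\Po f\|_\HL\lesssim1$ by \eqref{discrete}.

Conversely, let $\|u\|_\HL\le1$. Summing the oscillation bounds in \eqref{discrete}, we find
that $f(x):=\lim_{t\to0}u(x,t)$ exists, that $|u(x,t)-f(x)|\lesssim t^\alpha$, and that
$|f(x)-f(y)|\lesssim|x-y|^\alpha$. Thus $U:=u-\Po f$ satisfies $|U|\lesssim t^\alpha$. Lemma
\ref{luniq} gives $|U|\lesssim\ep^\alpha$ on $\{t>\ep\}$ for every $\ep$, so $u=\Po f$. Since the
trace of $\Po f$ is $f$, the two norms are equivalent.

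{\it Case 2: $\alpha\le0$ and $\omega\in RH_{2,\lambda}$.} Then $\omega\in A_\infty$, so
$\omega$ and $dx$ have the same null sets. We proceed in three steps.

{\it Step 1} - the estimate $\|\Po f\|_\HL\lesssim\|f\|_\Ca$.

Let $\|f\|_\Ca\le1$, fix $Q$, and put $g:=f-f_Q$. Apply Lemma \ref{lmax} on $Q^{(i)}$ to
$f-f_{Q^{(i)}}$, and use $|f_{Q^{(i)}}-f_Q|\lesssim i\,\ell(Q)^\alpha$. This gives
$\av{|g|}_{3Q^{(i)}}\lesssim(i+1)\ell(Q)^\alpha$. By \eqref{kernel}, $\Po|g|$ is finite and
$$N_Q(\Po|g|)\lesssim\M_Qg+\ell(Q)^\alpha\quad\text{on }Q.$$
Apply Lemma \ref{lSN}(ii) to the Poisson integrals of the positive and negative parts of $g$,
and then Lemma \ref{lmax}. We get $\sum_{R\in\D(Q)}a_R(\Po f)^2|R|\lesssim\ell(Q)^\lambda$, as
required.

{\it Step 2} - the trace of a solution $u$ with $\|u\|_\HL\le1$.

Let $I\subset3Q$ with $\ell(I)\le\ell(Q)$. On $I$ one has
$(S_{\ell(Q)}u)^2=c^2+(S_{\ell(I)}u)^2$ for a constant $c\ge0$, and so
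$|S_{\ell(Q)}u-c|\le S_{\ell(I)}u$. By \eqref{discrete}, a constant multiple of $S_{\ell(Q)}u$
satisfies the hypotheses of Lemma \ref{lmax}. Therefore
\begin{equation}\label{MS}
\int_Q(\M_QS_{\ell(Q)}u)^2\,dx\lesssim\ell(Q)^\lambda,\qquad\sigma_Q\lesssim\ell(Q)^\alpha.
\end{equation}
By dominated convergence, $S_ru\to0$ in $L^1_{\rm loc}(\omega)$ as $r\to0$. For
$\ep,\ep'\le r\le\ell(Q)$, Lemma \ref{lNS} on the subcubes of $Q$ of side $r$ gives
$$\int_Q|u(\cdot,\ep)-u(\cdot,\ep')|\,d\omega\lesssim\int_{3Q}S_ru\,d\omega.$$
Hence $u(\cdot,\ep)$ converges in $L^1_{\rm loc}(\omega)$ to a function $f$, and
\begin{equation}\label{osc}
\av{|f-u(X_R)|}_R\lesssim\sigma_R\qquad\text{for all }R.
\end{equation}

We pass to Lebesgue measure by a standard stopping time argument (cf.\ \cite{Ler}). Put
$o_I:=\av{|f-\av f_I|}_I$, so that $o_I\lesssim\sigma_I$. Build a family $\mathcal S$ starting
from $Q$, taking as successors of $I$ the maximal $R\in\D(I)$ with
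$\av{|f-\av f_I|}_R>2o_I$. The successors of $I$ have total $\omega$-measure at most
$\omega(I)/2$. Since $\omega$ is doubling,
$$|f-\av f_Q|\lesssim\sum_{I\in\mathcal S}o_I\chi_I\quad\text{a.e.\ on }Q.$$
By \eqref{transfer}, $\sum_{I\in\mathcal S,\,I\subset R}|I|\lesssim|R|$ for all $R\in\D(Q)$. Let
$0\le\phi\in L^2(Q)$, and let $M\phi$ be its usual dyadic maximal function. Carleson's lemma and
\eqref{MS} give
$$\int_Q|f-\av f_Q|\phi\,dx\lesssim\sum_{I\in\mathcal S}\sigma_I\phi_I|I|
\lesssim\int_Q(\M_QS_{\ell(Q)}u)\,M\phi\,dx\lesssim\ell(Q)^{\lambda/2}\|\phi\|_{L^2}.$$
With \eqref{osc}, this yields $\int_Q|f-u(X_Q)|^2dx\lesssim\ell(Q)^\lambda$. Also
$|u(X_Q)-u(X_{Q'})|\lesssim\ell(Q)^\alpha$ for $Q'\in\N(Q)$. Every ball lies in some $3Q$ of
comparable size, so $\|f\|_\Ca\lesssim1$.

{\it Step 3} - the identity $u=\Po f$.

Put $U:=u-\Po f$ and $\tau_R:=\max_{R'\in\N(R)}\sigma_{R'}\lesssim\ell(R)^\alpha$. By
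\eqref{osc}, \eqref{discrete} and $a_I\lesssim\sigma_I$,
$$\av{|f-u(X_R)|}_{3R^{(j)}}\lesssim\sum_{i=0}^j\tau_{R^{(i)}}.$$
Since $U=(u-u(X_R))-\Po(f-u(X_R))$, \eqref{kernel} gives
$$\sup_{W(R)}|U|\lesssim\sum_{j\ge0}2^{-j\beta}\tau_{R^{(j)}}\lesssim\ell(R)^\alpha.$$
Write $\tau^r:=\sum_{\ell(R)=r}\tau_R\chi_R$. By Lemma \ref{luniq} and \eqref{kernel}, for
$X\in W(Q)$ and small $\ep$,
\begin{equation}\label{last}
|U(X)|\lesssim\sum_{i,j\ge0}2^{-(i+j)\beta}\av{\tau^{2^j\ep}}_{3Q^{(i)}}.
\end{equation}
For any $I$ and $r\le\ell(I)$, one has
$\int_I\tau^r\,d\omega\lesssim\int_{5I}S_ru\,d\omega$. This is
$\lesssim\ell(I)^\alpha\omega(I)$ by \eqref{MS}, and it tends to $0$ with $r$. For $r>\ell(I)$,
one has $\tau^r\lesssim r^\alpha\le\ell(I)^\alpha$. So each average in \eqref{last} is
$\lesssim\ell(Q)^\alpha$ and tends to $0$ with $\ep$. By dominated convergence, $U=0$.

Finally, if $u=\Po f_0$ with $f_0\in\Ca$, then the trace found in Step 2 equals $f_0$ a.e., by
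Lemma \ref{lknown}(i). Hence $\|f_0\|_\Ca\lesssim\|\Po f_0\|_\HL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, {\rm(ii)}$\Rightarrow${\rm(iii)}]
{\it Case 1: $\alpha>0$.} Fix $Q$ and let
$f(y):=\min\{|y-x_Q|,(2r-|y-x_Q|)_+\}^\alpha$. Then $\|f\|_\Ca\lesssim1$ and $f(x_Q)=0$. By (ii)
and \eqref{discrete}, $\Po f(X_Q)\lesssim\ell(Q)^\alpha$. Let $r\to\infty$ and use \eqref{comp}.
With $c_j:=\ell(Q^{(j)})^\alpha/h(X_{Q^{(j)}})$, we obtain $\sum_{j\ge0}c_j\le Cc_0$.

The same holds for the ancestors of $Q$, so $\sum_{j\ge i}c_j\le Cc_i$ for all $i$. These tails
therefore decay geometrically, and $c_j\le C(1-1/C)^jc_0$. This says that
$h(X_Q)\lesssim2^{-j(\alpha+\gamma)}h(X_{Q^{(j)}})$ for some $\gamma>0$ independent of $Q$. By
Harnack's inequality, $\alpha<\beta_L$.

{\it Case 2: $\alpha\le0$.} Fix $Q$. Let $\mathcal B$ be the space of bounded Borel functions
that vanish outside $Q$. Put $\|f\|_*:=\|f\|_{Q,\lambda}$ if $\lambda<n$, and
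$\|f\|_*:=\sup|f|$ if $\lambda=n$.

{\it Step 1} - a Hilbert space valued operator.

Given $f\in\mathcal B$, choose $f_j\in C_c(3Q)$ with $\sup|f_j|\le\sup|f|$ and $f_j\to f$ in
$L^2(d\omega+dx)$. Then $\Po f_j\to\Po f$ locally uniformly. Moreover
$\limsup_j\|f_j\|_\Ca\lesssim\|f\|_*$. This is clear for $\lambda=n$, and for $\lambda<n$ it
follows from
$$r^{-\lambda}\int_{B(x,r)}|f_j-f|^2\,dy\le\min\{C\,r^{n-\lambda}\sup|f|^2,\
r^{-\lambda}\|f_j-f\|_{L^2}^2\}.$$
So (ii) and Caccioppoli's inequality give $\|\Po f\|_\HL\lesssim\|f\|_*$.

Suppose that $0\le f\in\mathcal B$ vanishes outside $R\in\D(Q)$. By \eqref{comp},
$\Po f(X_{R^{(i)}})\sim\av f_R\,\omega(R)/\omega(R^{(i)})$. By \eqref{decay} there is a fixed $m$
with $\Po f(X_{R^{(m)}})\le\frac12\Po f(X_R)$. Hence
$\av f_R\lesssim\sum_{i=0}^ma_{R^{(i)}}(\Po f)$. Regard $\mathcal Tf:=\nabla\Po f$ as an element
of the Hilbert space $L^2(3Q^{(m)}\times(0,4\ell(Q^{(m)})),\,t\,dx\,dt)$. We have shown that
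\begin{equation}\label{T}
\|\mathcal Tf\|^2\lesssim\ell(Q)^\lambda\|f\|_*^2\quad(f\in\mathcal B),\qquad
|R|\av f_R^2\lesssim\|\mathcal Tf\|^2\quad(0\le f=f\chi_R\in\mathcal B).
\end{equation}

{\it Step 2} - a vector valued inequality.

The little Grothendieck theorem \cite[Section 5]{Pis} says that a bounded linear operator
$\mathcal U$ from a real $C(K)$ space into a Hilbert space satisfies
$\sum\|\mathcal Uh_i\|^2\le\frac\pi2\|\mathcal U\|^2\,\|\sum h_i^2\|_\infty$. With the supremum
norm, $\mathcal B$ is such a space.

Take finitely many $R_i\in\D(Q)$, with repetitions allowed, and
$0\le f_i=f_i\chi_{R_i}\in\mathcal B$. Put $F:=(\sum f_i^2)^{1/2}$. Apply the theorem to
$\mathcal U\phi:=\mathcal T(\phi F)$ and $h_i:=f_i/F$, where $0/0:=0$. By \eqref{T}, there is
$C_0$, independent of $Q$, such that
\begin{equation}\label{vv}
\sum_i|R_i|\av{f_i}_{R_i}^2\le C_0\,\ell(Q)^\lambda\|F\|_*^2.
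\end{equation}

{\it Step 3} - construction of the weight.

First let $\lambda=n$, and put $\rho_R:=|R|/\omega(R)$. Build a family $\mathcal S$ starting from
$Q$, taking as successors of $I$ the maximal $R\in\D(I)$ with $\rho_R>2\rho_I$. Let $E_I$ be $I$
minus its successors. These sets are disjoint, and $\omega(E_I)\ge\omega(I)/2$. Applying
\eqref{vv} to finitely many of the $\chi_{E_I}$ gives $\sum_{I\in\mathcal S}|I|\le4C_0|Q|$. Since
$m_Q\le2\sum_{I\in\mathcal S}\rho_I\chi_I$, we obtain \eqref{FW}. Thus
$\omega\in A_\infty=RH_{2,n}$.

Now let $\lambda<n$. Let $\mathcal C$ be the set of all functions $F^2$, as in Step 2, for which
the left side of \eqref{vv} is at least $C_0\ell(Q)^\lambda$. This set is convex: multiply two
families by $\sqrt s$ and $\sqrt{1-s}$, and join them. The linear map
$$g\mapsto\Big(\ell(I)^{-\lambda}\int_Ig\,dx\Big)_{I\in\D(Q)}$$
sends $\mathcal B$ into $c_0(\D(Q))$, because $\lambda<n$. By \eqref{vv}, the image of
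$\mathcal C$ misses the open unit ball. The Hahn--Banach theorem gives $(\gamma_I)$ with
$\sum|\gamma_I|=1$ and $\sum_I\gamma_I\ell(I)^{-\lambda}\int_Ig\,dx\ge1$ for all
$g\in\mathcal C$. Define
$$w:=\chi_Q+\ell(Q)^\lambda\sum_{I\in\D(Q)}|\gamma_I|\,\ell(I)^{-\lambda}\chi_I.$$
Then $\int_Qw\,d\Hc^\lambda\le8\ell(Q)^\lambda$ by Lemma \ref{lclass}(i), and $w\in L^1(Q)$. By
homogeneity,
$$|R|\av f_R^2\le C_0\int_Rf^2w\,dx,\qquad\forall\,R\in\D(Q),\ 0\le f=f\chi_R\in\mathcal B.$$
Taking for $f$ the indicator of a Lebesgue null set shows that $d\omega=k\,dx$. Next take
$f=\chi_R\min\{k,j\}/w$. Then $f^2w\le fk$, so $\int_Rfk\,dx\le C_0\omega(R)^2/|R|$. Letting
$j\to\infty$, we see that $w/8$ satisfies \eqref{RH}.
\end{proof}

\begin{rem}
For $0\le\lambda<n$, the class $RH_{2,\lambda}$ also characterizes the Dirichlet problem with
Morrey data in its nontangential form. Let
$\|f\|_\lambda^2:=\sup_{x,r}r^{-\lambda}\int_{B(x,r)}f^2\,dy$ and
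$Nu(x):=\sup_{|y-x|<t}|u(y,t)|$. Then
$$\omega\in RH_{2,\lambda}\iff\|N\Po f\|_\lambda\lesssim\|f\|_\lambda\quad\forall\,f\in C_c(\rn).$$
The forward implication follows from \eqref{kernel} and Lemma \ref{lmax}. Conversely,
approximate $\chi_E$ from above, for compact $E\subset Q$. The estimate and \eqref{comp} give
$\omega(E)/\omega(Q)\lesssim(|E|/|Q|)^{(n-\lambda)/(2n)}$, so $\omega\in A_\infty$. Lemma
\ref{lSN}(ii) then gives $\|\Po f\|_\HL\lesssim\|f\|_\lambda$ for $f\in C_c(\rn)$, where
$\lambda=n+2\alpha$. This is the only form in which (ii) was used in Case 2 above.
\end{rem}

\section{Connections to Prescribed Elliptic Measures and Admissible Exponents}

To construct examples we show that \eqref{decay} and doubling are the only restrictions on
$\omega$, up to comparability. For $n=1$ this is the quasiconformal construction of \cite{CFK}.
The idea of choosing the Green function first and the coefficients afterwards also appears in
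\cite{DM}.

\begin{lem}\label{lreal}
Let $\mu$ be a doubling measure on $\rn$. Suppose that, for some $\theta\in(0,1)$,
\begin{equation}\label{low}
\frac{\mu(R)}{|R|}\lesssim\Big(\frac{\ell(Q)}{\ell(R)}\Big)^\theta\frac{\mu(Q)}{|Q|}
\qquad\text{for all cubes }R\subset Q,\text{ dyadic or not.}
\end{equation}
Then there is a symmetric $A$ such that $\omega(E)\sim\mu(E)$ for all Borel sets $E$.
\end{lem}

\begin{proof}
Write $\mu_{x,t}:=t^{-n}\mu(B(x,t))$. By doubling, there is $\nu>0$ with
$\mu_{x,r}\lesssim(r/t)^\nu\mu_{x,t}$ for $t\le r$. Define
$$\kappa(x,t):=\sup_{(y,s)\in\up}\mu_{y,s}\,\frac{s^\theta t^\nu}{(|x-y|+s+t)^{\nu+\theta}}.$$
For $r=|x-y|+s+t$ one has $\mu_{y,s}\lesssim(r/s)^\theta(r/t)^\nu\mu_{x,t}$. Hence
$\kappa(x,t)\sim\mu_{x,t}$. Each function under the supremum satisfies
$$-\theta\le t\,\partial_t\log\kappa\le\nu,\qquad t\,|\nabla_x\log\kappa|\le\nu+\theta.$$
So $\kappa$ is locally Lipschitz and satisfies these bounds almost everywhere. Let
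$K:=2(\nu+\theta)/(1-\theta)$, $\tilde\kappa(x,t):=\kappa(x,Kt)$ and $G_0:=t\tilde\kappa$. Then
$$(1-\theta)\tilde\kappa\le\partial_tG_0\le(1+\nu)\tilde\kappa,\qquad
|\nabla_xG_0|\le\tfrac12(1-\theta)\tilde\kappa.$$

Take $0\le\phi\in C_c^\infty(B(0,1))$ with $\phi=1$ on $B(0,1/2)$, and put
$$V(x,t)=(V',V_{n+1}):=\int_\rn t^{-n}\phi\Big(\frac{x-y}t\Big)\Big(\frac{x-y}t,1\Big)\,d\mu(y).$$
Differentiating the kernel shows that $\mathrm{div}\,V=0$. Also $|V'|\le V_{n+1}\sim\tilde\kappa$.
Therefore $V\cdot\nabla G_0\sim|V|^2\sim|\nabla G_0|^2$. It follows that
$$A:=\frac{V\otimes V}{V\cdot\nabla G_0}+\mathrm{Id}
-\frac{\nabla G_0\otimes\nabla G_0}{|\nabla G_0|^2}$$
is symmetric, bounded and uniformly elliptic, and that $A\nabla G_0=V$. Thus $G_0$ is a positive
solution. It vanishes continuously on $\rn$, since $\theta<1$. By Lemma \ref{lknown}(ii) we may
take $G=G_0$. Then \eqref{green} gives $\omega(Q)\sim\mu(Q)$ for all dyadic $Q$, and hence for
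all Borel sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Let $\lambda=n+2\alpha$, so that $\omega\in RH_{2,\lambda}$. Taking $\beta=\alpha+1$ in
\eqref{decay} gives
$$\frac{\omega(I)^2}{|I|}\lesssim\Big(\frac{\ell(I)}{\ell(Q)}\Big)^\lambda\frac{\omega(Q)^2}{|Q|},
\qquad\forall\,I\in\D(Q).$$
Iterate Lemma \ref{lcorona}: put $\F_0:=\{Q\}$ and $\F_{j+1}:=\bigcup_{I\in\F_j}\F(I)$. Then
$\sum_{I\in\F_j}\ell(I)^\lambda\le2^{-j}\ell(Q)^\lambda$, so $\bigcap_j\bigcup\F_j$ is a null set.
Hence
$$\int_Qk^2\,dx=\sum_{j\ge0}\sum_{I\in\F_j}\int_{I\setminus\bigcup\F(I)}k^2\,dx
\lesssim\sum_{j\ge0}\sum_{I\in\F_j}\frac{\omega(I)^2}{|I|}\lesssim\frac{\omega(Q)^2}{|Q|}.$$
Thus $\omega\in RH_2$, and $\E(L)=[-n/2,0]$ by Theorem \ref{t1} and Lemma \ref{lclass}(ii).

(ii) By Theorem \ref{t1}, Lemma \ref{lclass}(ii), part (i) and $\beta_{L^T}>0$, no other set can
occur. The Laplacian gives $[-n/2,0]$. For $\emptyset$, apply Lemma \ref{lreal} to the product of
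a singular doubling measure on $\mathbb R$ \cite{BA} with Lebesgue measure on $\mathbb R^{n-1}$;
here \eqref{low} follows from reverse doubling. The classes $RH_{2,\lambda}$ are stable under
comparability. So it remains to construct suitable weights $k$, which we do in three steps.

{\it Step 1} - a family of weights.

Let $0\le d<n$ with $d>n-2$, and put $\theta:=(n-d)/2\in(0,1)$. Let $\Gamma\subset[1/3,2/3]^n$ be
a compact Ahlfors $d$-regular set (a point if $d=0$), and let
$\delta:=\mathrm{dist}(\cdot,\Gamma)$. Let $R\subset[0,1]^n$ be any cube and $0<s\le1$. By
regularity, $\sup_R\delta\gtrsim\ell(R)$, and $\{x\in R:\delta(x)<s\sup_R\delta\}$ is covered by
$\lesssim s^{-d}$ cubes of side $s\ell(R)$. Consequently
\begin{equation}\label{reg}
(\delta^{-b})_R\sim(\sup_R\delta)^{-b}\quad(0<b<n-d),\qquad
\int_R\Big(\frac{\sup_R\delta}\delta\Big)^bd\Hc^\lambda\lesssim\ell(R)^\lambda
\quad(0<b<\lambda-d).
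\end{equation}
Also $|\{\delta<s\}|\sim s^{n-d}$. So, for large $m$, the bounded function
$g_m:=\delta^{-\theta}\chi_{\{\delta>2^{-m}\}}$ on $[0,1)^n$ satisfies
\begin{equation}\label{gm}
\int g_m\delta^{-\theta}\,dx=\int g_m^2\,dx\sim m,\qquad\int_Rg_m^2\,dx\lesssim m\,\ell(R)^d.
\end{equation}

Given a disjoint family $\mathcal J$ of dyadic cubes, let $\delta_J$ be $\delta$ composed with
the natural affine map of $J$ onto $[0,1)^n$. Put $k:=\delta_J^{-\theta}$ on each
$J\in\mathcal J$, and $k:=1$ elsewhere. For any cube $R$ we have
$k_R\sim(\sup_R\delta_J)^{-\theta}$ if $R\subset J\in\mathcal J$, by \eqref{reg}. Otherwise
$k_R\sim1$, since $k\sim1$ near each $\partial J$. Thus $k\in A_1$, and so $k\,dx$ is doubling.
The bound $\sup_R\delta_J\gtrsim\ell(R)/\ell(J)$ and the Lipschitz continuity of $\delta$ give
\eqref{low}. So Lemma \ref{lreal} applies to $k\,dx$.

We claim that, for $d<\lambda\le n$,
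\begin{equation}\label{pack}
\sum_{J\in\mathcal J,\,J\subset Q}\ell(J)^\lambda\lesssim\ell(Q)^\lambda\ \ \text{for all }Q
\quad\Longrightarrow\quad k\in RH_{2,\lambda}.
\end{equation}
Fix $0<b<\lambda-d$. If $Q\subset J\in\mathcal J$, take $w:=(\sup_Q\delta_J/\delta_J)^b$.
Otherwise take $w:=\delta_J^{-b}$ on each $J\subset Q$, and $w:=1$ elsewhere. In both cases
$\int_Qw\,d\Hc^\lambda\lesssim\ell(Q)^\lambda$, by \eqref{reg} and the hypothesis of
\eqref{pack}. Let $R\in\D(Q)$. Since $0<2\theta-b<n-d$, \eqref{reg} gives
$(k^2/w)_R\lesssim(\sup_R\delta_J)^{-2\theta}\sim k_R^2$ if $R\subset J\in\mathcal J$. For the
other $R$, summing over $J\subset R$ gives $(k^2/w)_R\lesssim1\sim k_R^2$. This proves
\eqref{pack}.

{\it Step 2} - the intervals $(\alpha_0,0]$, where $-1<\alpha_0<0$ and $\alpha_0\ge-n/2$.

Take $d:=n+2\alpha_0$ and $\mathcal J:=\{[0,1)^n\}$. By \eqref{pack}, $k\in RH_{2,\lambda}$ for
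all $\lambda>d$. If $k\in RH_{2,d}$, then \eqref{disj} for $g_m$, together with \eqref{gm}, would
give $m^2\lesssim m$. This is false for large $m$. Hence $\E(L)=(\alpha_0,0]$.

{\it Step 3} - the intervals $[\alpha_0,0]$, where $\max\{-1,-n/2\}<\alpha_0\le0$.

Let $\lambda_0:=n+2\alpha_0$, and choose $d$ as in Step 1 with $d<\lambda_0$. For $N\ge1$, put
$$Q_N:=2^Ne_1+[0,1)^n,\qquad\ell_N:=2^{-\lceil nN/\lambda_0\rceil}.$$
In each dyadic subcube of $Q_N$ of side $2^{-N}$, choose one dyadic cube of side $\ell_N$. Let
$\mathcal J$ consist of all the chosen cubes. We have $\ell_N^{\lambda_0}\le2^{-nN}$, and a cube
$Q$ with $\ell(Q)\ge1$ contains at most $1+\log_2\ell(Q)$ of the $Q_N$. So the hypothesis of
\eqref{pack} holds for $\lambda_0$, and $k\in RH_{2,\lambda_0}$.

Let $0\le\lambda<\lambda_0$. Let $g$ be the sum of the affine copies of $g_m$ on the cubes
$J\subset Q_N$, and put $v_N:=2^{nN}\ell_N^n$. By \eqref{gm},
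$$\sum_{J\subset Q_N}|J|\av g_J^2\sim m^2v_N.$$
Let $I\in\D(Q_N)$. If $\ell(I)\ge2^{-N}$, then
$\int_Ig^2\,dx\lesssim mv_N|I|\le mv_N\ell(I)^\lambda$. If $\ell(I)<2^{-N}$, then $I$ meets at
most one $J$, and
$$\int_Ig^2\,dx\le4^m\min\{\ell_N,\ell(I)\}^n\le4^m\ell_N^{n-\lambda}\ell(I)^\lambda.$$
Since $\lambda<\lambda_0$, we have $\ell_N^{n-\lambda}/v_N\to0$ as $N\to\infty$. Hence
$\|g\|^2_{Q_N,\lambda}\lesssim mv_N$ once $N$ is large in terms of $m$. If $k\in RH_{2,\lambda}$,
then \eqref{disj} would again give $m^2\lesssim m$. Therefore $\E(L)=[\alpha_0,0]$, which
completes the proof.
\end{proof}

\begin{rem}
It is essential that one weight in \eqref{RH} serve all $R\in\D(Q)$. The condition for $R=Q$
alone is a scale invariant bound for the Poisson kernel in the predual of the Morrey space, in
the spirit of the Muckenhoupt-type condition of Samko \cite{Sam}. This weaker condition does not
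imply \eqref{id}.

To see this, take $k$ from Step 3 with $d<\lambda<\lambda_0<n$, so that $k\notin RH_{2,\lambda}$.
If $Q$ meets at most one $J\in\mathcal J$, the weight from Step 1 works. Otherwise put
$w:=\max\{1,(2^{-CN}/\delta_J)^b\}$ on each $J\subset Q\cap Q_N$, and $w:=1$ elsewhere. Here
$0<b<\lambda-d$ and $C(\lambda-d)\ge n$. Then
$$\int_J(w-1)\,d\Hc^\lambda\lesssim2^{-nN},\qquad
\int_J\frac{k^2}w\,dx\lesssim N\ell_N^n\lesssim2^{-nN}.$$
The sum of $2^{-nN}$ over these $J$ is $|Q\cap\bigcup_NQ_N|\lesssim\min\{|Q|,\ell(Q)^\lambda\}$.
So a constant multiple of $w$ satisfies \eqref{RH} for $R=Q$.
\end{rem}

\end{document}
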